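# Polynomial Invariants of Branching Vector Addition Systems with Invertible Matrix Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an invertible rational matrix to each rule of a branching vector addition system with states (BVASS) and multiply these matrices along runs. We prove that the Zariski closure of the products obtained at a target is computable. This answers, for invertible matrices, the question raised by Ait El Manssour, Naraghi, Shirmohammadi and Worrell for systems with several counters, and it also covers branching. The proof shows that every linear relation valid at the target follows from an inductive invariant made of semilinear sets and linear recurrences. As a second consequence, BVASS languages have computable finite test sets.

## 1 Introduction

**Context.** Let $h$ map words to matrices multiplicatively, and let $L$ be a language. The Zariski closure of $h(L)$ records all polynomial identities satisfied by the matrices $h(w)$ with $w\in L$. When $L$ describes the control paths of a program with affine assignments, this closure gives the strongest polynomial invariant of the program.

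Derksen, Jeandel and Koiran [9] computed the closure of a finitely generated matrix group. Hrushovski, Ouaknine, Pouly and Worrell [11] treated regular languages and arbitrary matrices. Ait El Manssour, Naraghi, Shirmohammadi and Worrell [1] reached one-counter languages, and asked about vector addition systems with states (VASS) having more than one counter.

We study the larger class of branching VASS. These are context-free grammars whose nonterminals carry counters that must stay non-negative [17]. Their languages include all context-free languages and all Petri net languages. Since the closure of $h(L)$ is empty exactly when $L$ is, our problem contains BVASS reachability.

**Invariants for Branching Systems.** Bizière, Leroux and Sutre [6] recently proved that reachability is decidable, by separating unreachable targets with semilinear inductive invariants. They grow an *attractor*, a set closed under the rules in which one premise lies in the set and the others lie in it or are reachable. A finite graph describes the runs not yet accounted for. Each round adds the deep part of a bottom component of this graph to the attractor, and replaces that component by pieces of smaller dimension. We use this construction to prove identities between matrices.

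**Challenges of Weighted Runs.** Pumping produces approximations of the closure from below. The difficulty is to recognize an exact one. This amounts to proving that a linear form vanishes on the values of all runs to the target, and three obstacles arise.

First, the span of the values at a configuration $c$ depends on $c$ through expressions such as $g^{c}$. It also depends on the non-negativity constraints, which can force an equality in each of unboundedly many subruns (Example 3.1).

Second, inclusion between such spans cannot be tested pointwise. For a polynomial $p$, the statement "$1\in\operatorname{span}(p(c))$ for all $c\in\mathbb N^d$" says that $p$ has no zero in $\mathbb N^d$.

Third, an attractor contains configurations close to the boundary of the reachability set. An over-approximation may give them values that no run produces, and these values must remain harmless under all further rules.

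**Contributions.** We overcome these obstacles for invertible weights.

- We introduce invariants that attach multivariate linear recurrences to semilinear sets. Inclusion is taken between modules over the ring of recurrences, which makes inductiveness certifiable.
- We show that the values described by a node of the graph form a finitely generated module. Inside a strongly connected component, contexts map these modules *onto* one another.
- We deduce a weighted safe linearization lemma. It implies that, over any field, every valid linear relation has an invariant (Theorem 3.2).
- We compute Zariski closures over $\mathbb Q$ (Theorem 7.1) and finite test sets (Theorem 7.2).

The proof needs invertibility. We claim nothing for singular matrices, which the question in [1] also allows.

**Related work.** Attractors, directed runs, safety witnesses and face stripping come from [6], as does the overall induction. That work builds on Leroux's invariants for VASS [13]. The order on runs and its amalgamation property go back to [12, 13, 14], and to [7] for branching runs. Amalgamation is applied to other language properties in [4].

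For context-free control, invariants of a fixed degree are computable by linear algebra [15]. Groups generated by the loops of a grammar are used in [5] to analyse quantum automata. Finite test sets exist for all languages [3, 10], and they are computable for context-free languages [2].

## 2 Preliminaries

Fix a field $\mathbb K$ and write $M=\mathbb K^{N\times N}$. We use the standard closure properties of well-quasi-orders (wqos). In particular, every wqo has a finite *basis*, that is, a finite subset with an element below each element.

The *increments* of an affine map $\kappa$ on $\mathbb Z^m$ are the vectors $\kappa(e_i)-\kappa(0)$. A *substitution* is an affine map $\mathbb Z^{m'}\to\mathbb Z^m$ that sends $\mathbb N^{m'}$ into $\mathbb N^m$.

### 2.1 Periodic Sets

A set $P\subseteq\mathbb N^d$ is *periodic* if it contains $0$ and is closed under addition. We write $x\le_P y$ when $y-x\in P$.

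If $Q$ is a finitely generated periodic set and $B$ is finite, then $B+Q$ is called *finitary $Q$-cylindric*. The relation $\le_Q$ is a wqo on such a set. Hence each of its subsets $X$ with $X+Q\subseteq X$ is again finitary $Q$-cylindric. *Linear* sets are the case $|B|=1$, and $Q$ is then the *period set*. Finite unions of linear sets are *semilinear*.

The closed linearization of $P$ is
$$\operatorname{Lin}(P)=(P-P)\cap\overline{\mathbb Q_{\ge0}P},$$
where the bar denotes topological closure. It contains $P$, lies in $\mathbb N^d$, and generates the group $P-P$. We import two geometric results.

**Lemma 2.1** ([6, Section 4]). *For every periodic set $P\subseteq\mathbb N^d$ there is $p\in P$ with the following property. If $z\in P-P$ and $x\in p+\operatorname{Lin}(P)$, then $z+Rx\in P$ for all large enough $R\in\mathbb N$.*

**Theorem 2.2** (Face stripping [6, Section 6]). *Let $Q=\operatorname{Lin}(P)$ be finitely generated, and let $X\subseteq Y$ be finitary $Q$-cylindric sets with $Y\subseteq X-Q$. Let $\to$ be a relation on $\mathbb Z^d$ that avoids $X\times(Y\setminus X)$, and such that $x\to y$ implies $x+q\to y+q$ for all $q\in Q$.*

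*Then the proper faces of $\mathbb Q_{\ge0}Q$ can be listed as $C_1,\dots,C_s$, and $Y\setminus X$ can be written as a disjoint union $S_1\cup\dots\cup S_s$, so that:*

1. *each $S_i$ is finitary $(Q\cap C_i)$-cylindric;*
2. *if $x\in S_i$, $y\in S_j$ and $x\to y$, then $i\le j$.*

Proper faces are finitely generated cones of smaller dimension.

### 2.2 Recurrent Maps

A function $\mathbb Z^m\to\mathbb K$ is *recurrent* if its translates span a finite-dimensional space. The notion extends to cosets of subgroups of $\mathbb Z^d$ by choosing a basis, and to vector-valued maps coordinatewise.

**Lemma 2.3.**

1. *The recurrent functions are those of the form $k\mapsto uA_1^{k_1}\cdots A_m^{k_m}v$, with commuting invertible matrices $A_i$. They are closed under sums, products and affine changes of variables. If $\mathbb K$ is computable, these operations are effective and equality is decidable.*
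2. *If a recurrent map sends $\mathbb N^m$ into a subspace, it sends $\mathbb Z^m$ into that subspace.*
3. *A recurrent function on a coset of finite index remains recurrent when extended by zero.*

*Proof.* (1) Let the $A_i$ be the unit translations on the span of the translates, and let $u$ be evaluation at $0$. The converse is immediate. The three operations correspond to direct sums, tensor products, and products of powers of the $A_i$. The function is zero exactly when $u$ vanishes on the least $A_i$-stable subspace containing $v$.

(2) Each $A_i^{-1}$ is a polynomial in $A_i$. So every value is a linear combination of values on $\mathbb N^m$.

(3) The translates by the underlying subgroup span a finite-dimensional space, and that subgroup has finitely many cosets. ∎

For a set $\mathcal F$ of recurrent $M$-valued maps with a common domain, $\langle\mathcal F\rangle$ is the set of finite sums $\sum h_jF_j$ with $F_j\in\mathcal F$ and recurrent scalar functions $h_j$. Membership in $\langle\mathcal F\rangle$ is preserved by affine changes of variables. The next lemma is a converse.

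**Lemma 2.4.** *Let $f$ and the members of $\mathcal F$ be recurrent on $\mathbb Z^m$. Let $\pi_1,\dots,\pi_s$ be affine maps $\mathbb Z^{m_i}\to\mathbb Z^m$ whose images cover $\mathbb N^m$. If $f\circ\pi_i\in\langle\mathcal F\circ\pi_i\rangle$ for all $i$, then $f\in\langle\mathcal F\rangle$.*

*Proof.* The image of $\pi_i$ is a coset, on which $\pi_i$ has an affine right inverse. So the required expression for $f$ exists on each image.

Let $H$ be the intersection of the subgroups underlying the images of finite index, or $\mathbb Z^m$ if there are none. The points of $\mathbb N^m$ in a coset of $H$ cannot be covered by finitely many proper affine subspaces. Hence every coset of $H$ meets an image of finite index, and so lies in it. Glue the coefficients over the cosets of $H$ using Lemma 2.3(3). ∎

**Lemma 2.5.** *Let $\Lambda$ be a coset of a subgroup $H\subseteq\mathbb Z^d$, and let $\delta:\mathbb Z^m\to H$ be affine. Let $B,B':\mathbb Z^m\to GL_N(\mathbb K)$ be recurrent with recurrent inverses. For maps $f:\mathbb Z^m\times\Lambda\to M$, put*
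$$(\Theta f)(k,x)=B(k)\,f(k,x-\delta(k))\,B'(k).$$
*If $\mathcal F$ is a finite set of recurrent maps with $\Theta\langle\mathcal F\rangle\subseteq\langle\mathcal F\rangle$, then $\Theta\langle\mathcal F\rangle=\langle\mathcal F\rangle$.*

*Proof.* Consider the entries of $B^{\pm1}$, of $B'^{\pm1}$ and of the members of $\mathcal F$, together with coefficients expressing $\Theta\mathcal F$ over $\mathcal F$. By Lemma 2.3(1), each is a finite sum of products $a(k)h(x)$ of recurrent functions.

Let $h_1,\dots,h_s$ be a basis of a finite-dimensional translation-invariant space containing these functions $h$. Translation by $y\in H$ acts on this space by a matrix $\varrho(y)$, and $\varrho$ is recurrent. Let $\mathcal R$ be the $\mathbb K$-algebra generated by the functions $a$, the $h_i$, and the entries of $\varrho(\pm\delta(k))$. It is Noetherian, and the change of variables $(k,x)\mapsto(k,x-\delta(k))$ induces an automorphism of it.

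Thus $\Theta$ is a bijection of $\mathcal R^{N\times N}$ that permutes its submodules. The $\mathcal R$-span $\mathcal N$ of $\mathcal F$ satisfies $\Theta\mathcal N\subseteq\mathcal N$. The chain
$$\mathcal N\subseteq\Theta^{-1}\mathcal N\subseteq\Theta^{-2}\mathcal N\subseteq\cdots$$
stabilizes, which gives $\Theta\mathcal N=\mathcal N$. Hence $\mathcal F\subseteq\langle\Theta\mathcal F\rangle=\Theta\langle\mathcal F\rangle$. ∎

## 3 Safety Witnesses for Weighted BVASS and Outline of the Proof

### 3.1 The Model

A *weighted BVASS* has finitely many states and finitely many *rules*
$$r=(q\leftarrow q_1\cdots q_\ell,\;z,\;g_r),$$
where $\ell\ge0$, $z$ is an integer vector and $g_r\in GL_N(\mathbb K)$. A *configuration* is a state $q$ with a vector $c$ of natural numbers. We identify it with $(e_q,c)\in\mathbb N^d$, using one coordinate per state. The *action* of $r$ is $z_r=(e_q-\sum_je_{q_j},\,z)$.

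A *term* is a finite ordered tree labelled by rules, in which the children of an $r$-node have states $q_1,\dots,q_\ell$. Leaves may also be *holes*, each with a state. An *open run* is a term with a configuration of the appropriate state at each hole, subject to one condition. Label each $r$-node with $z_r$ plus the sum of the vectors of its children; all these vectors must be non-negative. The vector at the root is the *target*, written $\operatorname{tgt}$. A *run* is an open run without holes.

Values are defined by
$$\operatorname{val}(r(\rho_1,\dots,\rho_\ell))=g_r\operatorname{val}(\rho_1)\cdots\operatorname{val}(\rho_\ell).$$
A term $\tau$ with holes defines a multilinear map $\llbracket\tau\rrbracket$ in the same way. A *context* $K$ is a term with one hole. Then $\llbracket K\rrbracket(v)=BvB'$ for some invertible $B,B'$. We write $K(\rho)$ for the result of filling the hole with $\rho$.

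We write $x\to y$ if some open run has a single hole, labelled $x$, and has target $y$. This relation is reflexive and transitive. It is preserved by adding the same non-negative counter values to both sides.

If rules carry words instead of matrices, the values of the runs with a given target form a *BVASS language*. Applying a morphism into $GL_N(\mathbb K)$ to these words gives a weighted BVASS.

**Example 3.1.** Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Take one counter and the rules
$$\begin{gathered}(p\leftarrow,0,1),\qquad(p\leftarrow p,+1,U^{-1}),\qquad(q\leftarrow p,0,1),\\(q\leftarrow q,-1,U),\qquad(s\leftarrow,0,1),\qquad(s\leftarrow q\,s,0,V).\end{gathered}$$
Runs to $(p,c)$ or $(q,c)$ have value $U^{-c}$. In a run to $(s,0)$, every use of the last rule has premises with counter $0$. So the values at $(s,0)$ are the powers of $V$, which are lower triangular. With an integer counter we would obtain products $VU^{c_1}\cdots VU^{c_n}$ constrained only by $\sum c_i=0$.

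From now on we fix a target configuration $t$ and assume that:

- the states occurring in a rule are pairwise distinct;
- distinct rules have distinct actions;
- the state of $t$ is not a premise of any rule.

This is achieved by routing the premises and the conclusion of each rule through fresh states, and adding a fresh final state. The added rules are unary, keep the counters unchanged and have weight $1$. The set of values at the target is preserved.

### 3.2 Inductive Invariants

A *cell* is a pair $(D,F)$, where the *domain* $D$ is a semilinear set of configurations and $F$ is a recurrent $M$-valued map on a coset containing $D$. An *annotation* $A$ is a finite set of cells. Its fibre at $c$ is
$$A(c)=\operatorname{span}\{F(c)\mid(D,F)\in A,\ c\in D\}.$$
A non-empty set $L$ is *$A$-uniform* if each domain of $A$ contains it or is disjoint from it. We then put $A_L=\{F\mid(D,F)\in A,\ L\subseteq D\}$.

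A *family* is a pair $(\kappa,f)$ of maps on $\mathbb Z^m$, where $f$ is recurrent and $M$-valued, $\kappa$ is affine, and $\kappa(\mathbb N^m)$ consists of configurations. Composing both maps with a substitution gives a *subfamily*. A family is $A$-uniform if $\kappa(\mathbb N^m)$ is.

We say that $A$ *contains* a family if each of its $A$-uniform subfamilies $(\kappa,f)$ satisfies
$$f\in\langle A_L\circ\kappa\rangle,\qquad\text{where }L=\kappa(\mathbb N^m).\tag{1}$$
Containment is preserved by passing to subfamilies and by adding cells.

A *cell family* of $(D,F)$ is a family $(\kappa,F\circ\kappa)$ with $\kappa(\mathbb N^m)\subseteq D$. A *step* consists of a rule $r$ and *premises* $(\kappa_1,f_1),\dots,(\kappa_\ell,f_\ell)$. The premises are families on the same $\mathbb Z^m$, in the states required by $r$, such that $z_r+\sum\kappa_j$ is non-negative on $\mathbb N^m$. The *result* of the step is
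$$\Big(z_r+\sum_j\kappa_j,\ \ g_rf_1\cdots f_\ell\Big).$$

An annotation $I$ is an *inductive invariant* if it contains the result of every step whose premises are all cell families of $I$. This includes the steps with no premise. Our main result is the following.

**Theorem 3.2.** *Let $Z\subseteq M$ be a subspace containing the value of every run with target $t$. Then there is an inductive invariant $I$ with $I(t)\subseteq Z$.*

In Example 3.1, one can attach $c\mapsto U^{-c}$ to the states $p$ and $q$, a basis of the lower triangular matrices to $(s,0)$, and a basis of $M$ to $\{(s,c)\mid c\ge1\}$.

**Corollary 3.3.** *Over a computable field, it is decidable whether all runs with target $t$ have their value in a given subspace $Z$. If not, a counterexample can be computed.*

*Proof.* One procedure enumerates runs, looking for a counterexample.

A second procedure dovetails over all annotations $I$ with $I(t)\subseteq Z$. For a rule and a tuple of cells, consider the tuples of configurations in their domains to which the rule applies. These form a semilinear set. Split it into finitely many linear sets, each giving an $I$-uniform set of results. Each linear set is an affine image of some $\mathbb N^m$, and so defines a step. For each of these finitely many steps, search for coefficients witnessing (1), and check them by Lemma 2.3(1).

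If all searches succeed for $I$, multilinearity and induction give $\operatorname{val}(\rho)\in I(\operatorname{tgt}\rho)$ for every run $\rho$. By Theorem 3.2, one of the two procedures stops. ∎

### 3.3 Schemes and Attractors

For open runs, write $\rho\trianglelefteq\sigma$ if the term of $\sigma$ arises from that of $\rho$ by inserting a possibly empty context $K_x$ above each node $x$, and the configurations of $\sigma$ at both ends of $K_x$ are at least the configuration of $x$ in $\rho$. The contexts $K_x$ are the *gaps* of this embedding. On runs, this is the order of [6, 7].

A *scheme* with $m$ parameters consists of:

- an open run, called its *base*;
- for each hole, an affine *hole function* $s$ on $\mathbb Z^m$, with $s(0)$ the label of the hole;
- a finite list of triples $(x,K,e)$, where $x$ is a node, $K$ is a context from the state of $x$ to that same state, and $e$ is a linear form with coefficients in $\mathbb N$.

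The *member* $\rho[k]$ is obtained by labelling the holes with $s(k)$ and inserting $K^{e(k)}$ above $x$, in the order of the list. We require $\rho[k]$ to be an open run for every $k\in\mathbb N^m$.

The target of $\rho[k]$ is affine in $k$. If there is no hole, the scheme is *closed*. Its value is then a product of constant matrices and powers $g^{e(k)}$ of invertible matrices. Thus a closed scheme defines a family, which we call *real*.

**Lemma 3.4.**

1. *The relation $\trianglelefteq$ is a wqo on runs, and on open runs with one hole.*
2. *Composing a scheme with a substitution gives a scheme. If $k\le k'$, then $\rho[k]\trianglelefteq\rho[k']$.*
3. *If $\rho\trianglelefteq\sigma$, then repeating every gap $k$ times gives a scheme with $\rho[0]=\rho$ and $\rho[1]=\sigma$.*
4. *Two schemes with the same base can be merged into a scheme $\rho[k,k']$ that restricts to the first when $k'=0$ and to the second when $k=0$.*

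*Proof.* (1) Label each node with its rule or a hole marker, its configuration, and the configurations of its children. Compare rules and markers by equality and configurations by $\le$. Apply Kruskal's theorem, and compare the targets as well.

(2) For a substitution $\pi$, take $\rho[\pi(0)]$ as base and insert the further copies of each context next to those already present. The vectors at the nodes of a base and at the ends of its inserted blocks are affine in $k$ and non-negative on $\mathbb N^m$. They are therefore non-decreasing, which gives $\rho[0]\trianglelefteq\rho[k]$. Translating the parameters gives the general case.

(3) Let $a,a'\ge0$ be the excesses of $\sigma$ over $\rho$ at the bottom and top of a gap. By induction on the base, the excesses in $\rho[k]$ are $ka$ and $ka'$. The $j$-th copy of the gap is executed as in $\sigma$, with the path from its hole to its root raised by $(k-j)a+(j-1)a'\ge0$.

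(4) Add the variations of the hole functions. At each node, put the insertions of the second scheme above those of the first. Excesses add up, so each inserted block is executed as in its own scheme, raised by a non-negative vector. ∎

Plugging closed schemes into holes whose hole functions are their targets gives a scheme. Likewise, a step with real premises has a real result.

An annotation $A$ is an *attractor* if it contains the result of every step in which each premise is real or a cell family of $A$, and at least one premise is a cell family of $A$.

### 3.4 Directed Runs and Safety Witnesses

Following [6], a *directed run* is a pair $w=(\rho_w,C_w)$ of a run and a finitely generated cone in $\mathbb Q_{\ge0}^d$. Put
$$\begin{gathered}b_w=\operatorname{tgt}\rho_w,\qquad\operatorname{Runs}(w)=\{\sigma\mid\rho_w\trianglelefteq\sigma,\ \operatorname{tgt}\sigma\in b_w+C_w\},\\P_w=\operatorname{tgt}(\operatorname{Runs}(w))-b_w,\qquad Q_w=\operatorname{Lin}(P_w).\end{gathered}$$
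The set $P_w$ is periodic by Lemma 3.4. The set $Q_w$ lies in $C_w$, and its state coordinates are zero.

Write $u\twoheadrightarrow v$ if some run in $\operatorname{Runs}(v)$ has a subrun in $\operatorname{Runs}(u)$. A run counts as a subrun of itself.

**Lemma 3.5** (after [6, Sections 3 and 4]).

1. *Each $Q_w$ is finitely generated.*
2. *Suppose $u\twoheadrightarrow v$ and $C_u\subseteq C_v$. Then $Q_u\subseteq Q_v$. Moreover, every $\sigma\in\operatorname{Runs}(u)$ embeds into a subrun of a run in $\operatorname{Runs}(v)$.*

*Proof.* (1) This is proved in [6] for systems without states. Apply it to the system with actions $z_r$, whose initial configurations are the non-negative actions of the rules without premises. In its runs the state coordinates always sum to $1$. By our normalization, these runs are ours up to the order of children. Restoring that order preserves the target and the property of lying above $\rho_w$. So the set $P_w$ is the same in both systems.

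(2) Let $\alpha\in\operatorname{Runs}(u)$ and $K(\alpha)\in\operatorname{Runs}(v)$. Merging $\alpha$ and $\sigma$ over $\rho_u$ gives a run $\alpha'\trianglerighteq\alpha,\sigma$ with target $\operatorname{tgt}\alpha+\operatorname{tgt}\sigma-b_u$. Then $K(\alpha')\trianglerighteq K(\alpha)$, and $K(\alpha')\in\operatorname{Runs}(v)$.

With $z=\operatorname{tgt}K(\alpha)-b_v$, this shows $z+P_u\subseteq P_v$. Hence $P_u-P_u\subseteq P_v-P_v$. Each $p\in P_u$ is also the limit of the vectors $(z+np)/n\in\mathbb Q_{\ge0}P_v$. So $Q_u\subseteq Q_v$. ∎

A finite set $W$ of directed runs is *homogeneous* if the cone is constant on each strongly connected component (SCC) of $(W,\twoheadrightarrow)$. By Lemma 3.5, $Q_w$ is then constant on each SCC too. We write $\operatorname{Runs}(W)=\bigcup_{w\in W}\operatorname{Runs}(w)$.

A *safety witness* is a pair $(A,W)$ such that:

- **(W1)** $A$ is an attractor and $A(t)\subseteq Z$;
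- **(W2)** $W$ is homogeneous, and no $b_w$ with $w\in W$ has the state of $t$;
- **(W3)** $A$ contains the family of every closed scheme that has no member in $\operatorname{Runs}(W)$.

The proof of Theorem 3.2 improves a safety witness until $W$ is empty. Section 4 describes the values attached to an SCC. Section 5 adds them to $A$, on configurations reachable from sufficiently deep ones. Section 6 updates $W$.

## 4 The Values of Directed Runs

### 4.1 A Single Directed Run

The next lemma gives finitely many recurrent maps that generate all values of a directed run. Deep inside $P_w$, these maps are in turn generated by actual values.

**Lemma 4.1.** *For every directed run $w$ there is a finite set $\mathcal F_w$ of recurrent maps $b_w+(P_w-P_w)\to M$ with the following properties.*

1. *If a closed scheme has its base in $\operatorname{Runs}(w)$ and all its targets in $b_w+C_w$, then its family $(\kappa,f)$ satisfies $f\in\langle\mathcal F_w\circ\kappa\rangle$.*
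2. *For every $\sigma\in\operatorname{Runs}(w)$ there is $a\in b_w+P_w$ such that the following holds. If $\kappa$ is affine, with $\kappa(0)\in a+P_w$ and increments in $P_w$, then there are closed schemes with families $(\kappa,f_1),\dots,(\kappa,f_s)$ such that*
$$\mathcal F_w\circ\kappa\subseteq\langle f_1,\dots,f_s\rangle.$$
*All members of these schemes lie in $\operatorname{Runs}(w)$ and above $\sigma$.*

*Proof.* We drop the index $w$. Let $E$ be the tensor product of one copy of $\operatorname{End}(M)$ for each node of $\rho$. An embedding of $\rho$ into a run in $\operatorname{Runs}(w)$ determines an invertible element $\gamma=\bigotimes_x\llbracket K_x\rrbracket$ of $E$, and a difference of targets $\delta\in P$. The value of the run is multilinear in the maps $\llbracket K_x\rrbracket$. So it equals $\varphi(\gamma)$ for a fixed linear map $\varphi:E\to M$.

By merging, the pairs $(\gamma,\delta)$ form a submonoid $\Pi$ of $E^\times\times\mathbb Z^d$. Let $G$ be the group it generates.

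*Construction.* Let $V_\delta$ be the span of $\{\gamma\mid(\gamma,\delta)\in\Pi\}$. Choose $\delta_0\in P$ so that $V=V_{\delta_0}$ has maximal dimension. For $(\gamma,\delta)\in\Pi$, both $\gamma V$ and $V\gamma$ lie in $V_{\delta_0+\delta}$. By maximality,
$$\gamma V=V_{\delta_0+\delta}=V\gamma.\tag{2}$$
Thus $gV=Vg$ for all $(g,\delta)\in G$. It follows that $G_0=\{(g,\delta)\in G\mid gV=V\}$ is a normal subgroup.

By (2), the class of $(\gamma,\delta)\in\Pi$ modulo $G_0$ depends only on $\delta$. This defines a monoid morphism $P\to G/G_0$ whose image generates $G/G_0$. The quotient is therefore abelian, and the morphism extends to $P-P$. Consequently, for $(g,\delta)\in G$, the space $gV$ depends only on $\delta$.

Choose a basis $(\epsilon_i)$ of $P-P$ and elements $(g_i,\epsilon_i)\in G$. Put $\theta(\sum_in_i\epsilon_i)=\prod_ig_i^{n_i}$, in a fixed order. Both $\theta$ and its pointwise inverse are recurrent, and
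$$gV=\theta(\delta)V\qquad\text{for all }(g,\delta)\in G.\tag{3}$$
Choose a basis $v_1,\dots,v_s$ of $V$ with $(v_j,\delta_0)\in\Pi$. Let $\mathcal F_w$ consist of the maps
$$F_j(c)=\varphi\big(\theta(c-b-\delta_0)\,v_j\big).$$

*Property (1).* Fix an embedding of $\rho$ into the base of the scheme. Each insertion of the scheme falls into one of its gaps, possibly at an end or in a side subtree. This gives embeddings of $\rho$ into all members, with a recurrent tensor $\gamma(k)$.

For $k\in\mathbb N^m$ we have $(\gamma(k),\kappa(k)-b)\in\Pi$. So (3) gives
$$\gamma(k)\in\gamma(k)v_1^{-1}V=\theta(\kappa(k)-b-\delta_0)V.$$
By Lemma 2.3(2), there are recurrent functions $h_j$ with
$$\theta(\kappa(k)-b-\delta_0)^{-1}\gamma(k)=\sum_jh_j(k)v_j$$
on all of $\mathbb Z^m$. Therefore $f=\sum_jh_j\cdot(F_j\circ\kappa)$.

*Property (2).* Put $a=\operatorname{tgt}\sigma+\delta_0$. Choose elements of $\Pi$ for $\sigma$, for $\kappa(0)-a$, and for each increment of $\kappa$. Merge the corresponding one-parameter schemes on top of the scheme for $v_j$. Fix to $1$ the parameters for $v_j$, $\sigma$ and $\kappa(0)-a$.

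The resulting scheme has target $\kappa$, and its members lie in $\operatorname{Runs}(w)$ and above $\sigma$. Its value is $f_j(k)=\varphi(\eta(k)v_j)$. Here $\eta$ does not depend on $j$, it is recurrent with recurrent inverse, and $(\eta(k),\kappa(k)-b-\delta_0)\in G$.

By (3), the recurrent map $k\mapsto\eta(k)^{-1}\theta(\kappa(k)-b-\delta_0)v_i$ has values in $V$. Its coordinates express $F_i\circ\kappa$ over $f_1,\dots,f_s$. ∎

### 4.2 A Strongly Connected Component

Let $\Gamma$ be an SCC of a homogeneous set, with common cone $C$ and common linearization $Q$. Put $H=Q-Q$. Then $H=P_u-P_u$ for every $u\in\Gamma$.

Call a run *rich* if each $\rho_v$ with $v\in\Gamma$ embeds into one of its subruns. Richness passes to larger runs, and to runs having a rich subrun.

**Lemma 4.2.** *Let $u,v\in\Gamma$.*

1. *$\operatorname{Runs}(u)$ contains a rich run.*
2. *A rich run with target in $b_v+Q$ belongs to $\operatorname{Runs}(v)$.*
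3. *There are $x\in b_u+Q$ and $y\in b_v+Q$ with $x\to y$.*

*Proof.* (1) Start from $\rho_u$ and apply Lemma 3.5(2) along a closed walk that visits all of $\Gamma$.

(2) Extend the top gap of an embedding of $\rho_v$ up to the root. This is allowed because the target is at least $b_v$. Also $Q\subseteq C$.

(3) The claim is clear for $u=v$ and for an edge $u\twoheadrightarrow v$. It is transitive. Indeed, given $x\to b_v+q$ and $b_v+q'\to y$ with $q,q'\in Q$, we have $x+q'\to b_v+q+q'\to y+q$. ∎

**Lemma 4.3.** *Let $\tau$ be a scheme with $\ell\ge1$ holes, hole functions $s_1,\dots,s_\ell$ and target $\kappa$. Suppose that $s_i(\mathbb N^m)\subseteq b_{u_i}+Q$ and $\kappa(\mathbb N^m)\subseteq b_v+Q$, where $u_i,v\in\Gamma$. Let $F_i\in\mathcal F_{u_i}$. Then, as maps of $(k,c_1,\dots,c_\ell)\in\mathbb Z^m\times H^\ell$,*
$$\llbracket\tau[k]\rrbracket\big(F_1(s_1(k)+c_1),\dots,F_\ell(s_\ell(k)+c_\ell)\big)\in\Big\langle F\big(\kappa(k)+\textstyle\sum_ic_i\big)\ \Big|\ F\in\mathcal F_v\Big\rangle.$$

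*Proof.* Let $a_i$ be given by Lemma 4.1(2) for a rich run in $\operatorname{Runs}(u_i)$. Every vector of $H$ can be moved into $P_{u_i}$ by adding a vector of $P_{u_i}$. We can therefore define an affine map $\pi:\mathbb Z^{m'}\to\mathbb Z^m\times H^\ell$ as follows.

- Its value at $0$ is $(0,c_1,\dots,c_\ell)$, with $c_i\in P_{u_i}$ and $s_i(0)+c_i\in a_i+P_{u_i}$.
- For each $j\le m$, it has an increment $(e_j,c_1,\dots,c_\ell)$, with $c_i\in P_{u_i}$ and $s_i(e_j)-s_i(0)+c_i\in P_{u_i}$.
- For each $i$, it has finitely many increments that change only $c_i$, by vectors of $P_{u_i}$ generating $H$.

The map $\pi$ is surjective. Along $\pi$, raising the holes by the vectors $c_i\ge0$ turns $\tau$ into a scheme whose hole functions satisfy the hypothesis of Lemma 4.1(2).

Plug into these holes the closed schemes provided by that lemma. By multilinearity, the map in the statement, composed with $\pi$, lies in the module generated by the values of the resulting closed schemes.

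The members of these schemes are rich and have targets in $b_v+Q$. By Lemma 4.2(2) they lie in $\operatorname{Runs}(v)$, so Lemma 4.1(1) applies. Lemma 2.4 then removes $\pi$. ∎

For one hole, the inclusion can be reversed. This is what makes the values near the boundary harmless.

**Lemma 4.4.** *Let $K$ be a scheme with one hole, hole function $s$ and target $\kappa$. Suppose that $s(\mathbb N^m)\subseteq b_u+Q$ and $\kappa(\mathbb N^m)\subseteq b_v+Q$, where $u,v\in\Gamma$. Then*
$$\mathcal F_v\circ\kappa\subseteq\big\langle k\mapsto\llbracket K[k]\rrbracket(F(s(k)))\ \big|\ F\in\mathcal F_u\big\rangle.$$

*Proof.* Let $\mathcal M_u$ be the module generated on $\mathbb Z^m\times(b_u+H)$ by the maps $(k,x)\mapsto F(x)$ with $F\in\mathcal F_u$. Define $\mathcal M_v$ in the same way. Put
$$(\alpha f)(k,y)=\llbracket K[k]\rrbracket\big(f(k,\,y-\kappa(k)+s(k))\big).$$
Lemma 4.3 gives $\alpha\mathcal M_u\subseteq\mathcal M_v$.

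By Lemma 4.2(3), some fixed context leads from $b_v+Q$ to $b_u+Q$. It similarly defines an injective operator $\beta$ with $\beta\mathcal M_v\subseteq\mathcal M_u$.

The operator $\beta\alpha$ has the form required by Lemma 2.5, so $\beta\alpha\mathcal M_u=\mathcal M_u$. Hence $\beta\mathcal M_v\subseteq\beta\alpha\mathcal M_u$, which gives $\mathcal M_v\subseteq\alpha\mathcal M_u$. Substitute $y=\kappa(k)$. ∎

## 5 Safe Linearization with Weights

Fix a safety witness $(A,W)$, a bottom SCC $\Gamma$ of $W$ with linearization $Q$, and some $w\in\Gamma$. Let $p\in P_w$ be given by Lemma 2.1. For $n\in\mathbb N$, define
$$\begin{aligned}Y&=\{b_v\mid v\in\Gamma\}+Q,\\X_n&=\{y\in Y\mid s\to y\text{ for some }s\in b_w+np+Q\}.\end{aligned}$$
Since $X_n+Q\subseteq X_n$, the set $X_n$ is finitary $Q$-cylindric. We may thus form the annotation
$$A^n=A\cup\{(X_n\cap(b_v+Q),\,F)\mid v\in\Gamma,\ F\in\mathcal F_v\}.$$
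We call the cells of $A$ *old* and the added cells *new*. This section proves the following lemma.

**Lemma 5.1.** *For some $n$, the annotation $A^n$ is an attractor.*

Lemma 4.3 will handle the steps that stay in $Y$ and use no old cell. We first treat the other steps, recording how their new premises are reached.

### 5.1 Exit Schemes

Cover the set of configurations by a finite collection $\mathcal L$ of $A$-uniform linear sets, each contained in $Y$ or disjoint from it. Fix a period set for each. An affine map *follows* a linear set if its value at $0$ lies in that set and its increments lie in the period set.

An *exit scheme of depth $n$* is a step, together with a set $L\in\mathcal L$ followed by the configuration map of its result, in which each premise $(\kappa_j,f_j)$ is given in one of three ways.

- A *run premise* is given by a closed scheme.
- A *cell premise* is given by an old cell $(D,F)$ and a set $L_j\in\mathcal L$ contained in $D$. The map $\kappa_j$ follows $L_j$, and $f_j=F\circ\kappa_j$.
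- A *path premise* is given by some $u_j\in\Gamma$, some $F\in\mathcal F_{u_j}$, and a scheme with one hole. Its hole function follows $b_w+np+Q$. Its target is $\kappa_j$ and follows $b_{u_j}+Q$. Again $f_j=F\circ\kappa_j$.

We require at least one path premise. We also require that there is a cell premise or that $L\cap Y=\emptyset$. The exit scheme is *good* if its result $(\kappa,f)$ satisfies $f\in\langle A_L\circ\kappa\rangle$.

An *exit* is an exit scheme without parameters. For exits, write $e\preceq e'$ if:

- they use the same rule, kinds of premises, cells, members of $\mathcal L$, nodes $u_j$ and maps $F$;
- their corresponding runs and open runs are related by $\trianglelefteq$;
- each configuration required to follow a linear set increases by an element of its period set.

This is a wqo, by Lemma 3.4(1) and closure under products.

Suppose an exit scheme equals $e$ at parameter $0$, and $e\preceq e'$. By Lemma 3.4(3) and (4), it extends to an exit scheme with one more parameter, whose new increments are the differences between $e'$ and $e$.

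**Lemma 5.2.** *For some $n$, all exit schemes of depth $n$ are good.*

*Proof.* Suppose that for each $n$ there is a bad exit scheme $\mathcal E_n$ of depth $n$. Let $e_n$ be its exit at parameter $0$, and let $s_{j,n}$ be the hole labels of its path premises. There are $n<n'$ such that $e_n\preceq e_{n'}$ and
$$s_{j,n}-np\ \le_Q\ s_{j,n'}-n'p\qquad\text{for every path premise }j.$$
Then $x_j=s_{j,n'}-s_{j,n}$ lies in $p+Q$.

Let $m$ be the number of parameters of $\mathcal E_n$. Extend $\mathcal E_n$ by a parameter leading to $e_{n'}$, and call the new exit scheme $\mathcal E$. We prove that $\mathcal E$ is good. Setting the last parameter to $0$ then shows that $\mathcal E_n$ is good, a contradiction.

Let $\epsilon_1,\dots,\epsilon_{m+1}$ be the unit vectors of the parameter space. For $R\in\mathbb N$, let $\pi$ be the substitution with $\pi(0)=R\epsilon_{m+1}$ and increments
$$\epsilon_1+R\epsilon_{m+1},\ \dots,\ \epsilon_m+R\epsilon_{m+1},\quad R\epsilon_{m+1},\quad(R+1)\epsilon_{m+1}.$$
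It maps $\mathbb Z^{m+2}$ onto $\mathbb Z^{m+1}$.

Let $a$ be given by Lemma 4.1(2) for $w$ and $\sigma=\rho_w$. The last increment of the hole function $s_j$ is $x_j\in p+Q$. By Lemma 2.1, for large $R$ every $s_j\circ\pi$ starts in $a+P_w$ and has increments in $P_w$.

Apply Lemma 4.4 and then Lemma 4.1(2) to each path premise. They show that $f_j\circ\pi$ lies in the module generated by the values of finitely many closed schemes with target $\kappa_j\circ\pi$. Each member of these schemes has a subrun in $\operatorname{Runs}(w)$.

Let $(\kappa,f)$ be the result of $\mathcal E$. By multilinearity, $f\circ\pi$ lies in the module generated by maps $f'$ of the following kind: $(\kappa\circ\pi,f')$ is the result of a step in which all path premises have been replaced by such real families. We claim that $A$ contains each of these results.

- If there is a cell premise, this holds because $A$ is an attractor.
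- Otherwise the result is real and its targets lie outside $Y$. Suppose a member lay in $\operatorname{Runs}(v)$ for some $v\in W$. Then $w\twoheadrightarrow v$, so $v\in\Gamma$ because $\Gamma$ is a bottom SCC. The target of that member would lie in $b_v+P_v\subseteq Y$, which is impossible. So (W3) applies.

The configurations of these results lie in the $A$-uniform set $L$. Hence $f\circ\pi\in\langle A_L\circ\kappa\circ\pi\rangle$. By Lemma 2.4, $\mathcal E$ is good. ∎

### 5.2 Proof of Lemma 5.1

Take $n$ from Lemma 5.2. Consider a step whose premises are real or cell families of $A^n$, at least one being a cell family. Such steps are closed under substitutions. So it suffices to prove (1) for $A^n$ when the result $(\kappa,f)$ is $A^n$-uniform.

*Case 1: no new cell is used.* Then $A$ already contains the result.

*Case 2: a new cell is used, no old cell is used, and $\kappa(k)\in Y$ for some $k\in\mathbb N^m$.* Choose one new premise, with configuration $x\in X_n$ at $k$. Every other new premise has a configuration $b_{u_j}+q_j$ with $q_j\in Q$. Replace these other premises by the runs $\rho_{u_j}$, and add their offsets $q_j$ to $x$. This shows
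$$x+\sum_jq_j\ \to\ \kappa(k),$$
and hence $\kappa(k)\in X_n$.

By uniformity, $\kappa(\mathbb N^m)\subseteq X_n\cap(b_v+Q)$ for some $v\in\Gamma$. Apply Lemma 4.3 to the scheme formed by the rule, the real premises, and a hole for each new premise. Setting all $c_i$ to $0$ gives $f\in\langle\mathcal F_v\circ\kappa\rangle$, as required.

*Case 3: a new cell is used, and either an old cell is used or $\kappa(\mathbb N^m)\cap Y=\emptyset$.* For each $k\in\mathbb N^m$, the definition of $X_n$ gives open runs leading from $b_w+np+Q$ to the new premises. Choosing suitable members of $\mathcal L$, we obtain an exit $e_k$ of depth $n$.

Order the parameters by requiring both $k\le k'$ and $e_k\preceq e_{k'}$. This wqo has a finite basis. For each $k_0$ in the basis, choose $k_1,\dots,k_s$ above $k_0$ so that the vectors $k_i-k_0$ generate the same group as all vectors $k-k_0$ with $k$ above $k_0$. Put
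$$\pi(y)=k_0+\sum_iy_i(k_i-k_0).$$
The images of these finitely many substitutions, taken over $\mathbb Z$, cover $\mathbb N^m$.

The step composed with $\pi$ is an exit scheme of depth $n$. Its real premises are run premises, and its old premises are cell premises. For a new premise $j$, merge the open runs of $e_{k_1},\dots,e_{k_s}$ over that of $e_{k_0}$. The target of the merged scheme is $\kappa_j\circ\pi$, since both maps are affine and agree at $0$ and at the unit vectors. The conditions on increments hold by the definition of $\preceq$.

By Lemma 5.2, $f\circ\pi\in\langle A_L\circ\kappa\circ\pi\rangle$. The sets $L$ and $\kappa(\mathbb N^m)$ are $A$-uniform and intersect, so they select the same old cells. Lemma 2.4 concludes the proof. ∎

## 6 From Safety Witnesses to Inductive Invariants

The *rank* of $W$ is the multiset of the dimensions of its cones. Ranks are compared in the multiset order, which is well-founded.

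**Lemma 6.1.** *If $(A,W)$ is a safety witness with $W\neq\emptyset$, then there is a safety witness $(A',W')$ such that $W'$ has smaller rank.*

*Proof.* Use the notation of Section 5. Take $n$ from Lemma 5.1, and put $A'=A^n$ and $X=X_n$. No new domain contains $t$, so (W1) holds.

The set $W'$ is built as in [6, Section 7]. By transitivity, $\to$ avoids $X\times(Y\setminus X)$. By Lemma 4.2(3), shifted by $np$, the set $X$ meets every $b_v+Q$ with $v\in\Gamma$. Hence $Y\subseteq X-Q$, and Theorem 2.2 provides faces $C_i$ and sets $S_i$.

Order the runs in $\operatorname{Runs}(\Gamma)$ with target in $S_i$ by $\trianglelefteq$, together with $\le_{Q\cap C_i}$ on targets. This is a wqo. Let $W_i$ consist of the pairs $(\rho,C_i)$ with $\rho$ in a finite basis, and put
$$W'=(W\setminus\Gamma)\cup\bigcup_iW_i.$$
The rank decreases, since the $C_i$ are proper faces of a subcone of the cone of $\Gamma$. By construction,
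$$\sigma\in\operatorname{Runs}(\Gamma)\ \text{ and }\ \operatorname{tgt}\sigma\notin X\quad\Longrightarrow\quad\sigma\in\operatorname{Runs}(W').\tag{4}$$

*Condition (W2).* Let $u\in W_i$, with $\rho_u\in\operatorname{Runs}(\gamma)$ and $\gamma\in\Gamma$. Then $\operatorname{Runs}(u)\subseteq\operatorname{Runs}(\gamma)$. Thus $b_u$ does not have the state of $t$, and no edge leads from $u$ to $W\setminus\Gamma$.

We also have $u\twoheadrightarrow\gamma$, so Lemma 3.5(2) gives $P_u\subseteq Q\cap C_i$. All targets of $\operatorname{Runs}(u)$ therefore lie in $S_i$. By Theorem 2.2, an edge from $W_i$ to $W_j$ forces $i\le j$. So every SCC of $W'$ lies in a single $W_i$ or in an SCC of $W$. Hence $W'$ is homogeneous.

*Condition (W3).* Take a closed scheme with no member in $\operatorname{Runs}(W')$. This property survives substitutions, so we may assume that its family $(\kappa,f)$ is $A'$-uniform. If no member lies in $\operatorname{Runs}(W)$, then $A$ contains the family.

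Otherwise some member $\rho[k]$ lies in $\operatorname{Runs}(v)$ with $v\in\Gamma$. By (4), its target lies in $X\cap(b_v+Q)$. By uniformity, so do all the targets. Translate the parameters to make $\rho[k]$ the base. Lemma 4.1(1) then gives $f\in\langle\mathcal F_v\circ\kappa\rangle$. ∎

**Proof of Theorem 3.2.** We first construct a safety witness. Let $A$ attach a basis of $Z$ to $\{t\}$, and a basis of $M$ to the set of all other configurations with the state of $t$, using constant maps. It is an attractor because that state is never a premise.

Let $W$ consist of the pairs $(\rho,\mathbb Q_{\ge0}^d)$, where $\rho$ ranges over a finite basis of the runs whose targets have any other state. Conditions (W1) and (W2) hold.

For (W3), a closed scheme with no member in $\operatorname{Runs}(W)$ has the state of $t$. Each of its uniform subfamilies either avoids $t$ or has constant target $t$. In the first case (1) is trivial. In the second it follows from the hypothesis on $Z$ and Lemma 2.3(2).

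Iterating Lemma 6.1 yields a safety witness $(I,\emptyset)$. By (W3), $I$ contains the results of the steps without premises. Being an attractor, it contains the results of all other steps on its cell families. So $I$ is an inductive invariant, and $I(t)\subseteq Z$. ∎

## 7 From Inductive Invariants to Zariski Closures and Test Sets

We use two published facts about Zariski closures in $GL_n(\overline{\mathbb Q})$.

- The closure of the monoid generated by finitely many invertible rational matrices is a group, and it is computable [9].
- There is no infinite strictly increasing chain of closures of subgroups of $GL_n(\mathbb Q)$ [16].

**Theorem 7.1.** *Given a weighted BVASS over $\mathbb Q$ and a semilinear set $T$ of configurations, one can compute the Zariski closure of $\{\operatorname{val}(\rho)\mid\operatorname{tgt}\rho\in T\}$.*

*Proof.* Extra unary rules of weight $1$ can subtract the base and periods of each linear component of $T$. So we may assume $T=\{t\}$. Let $\mathcal Z$ be the closure to compute.

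*Testing a polynomial.* A polynomial of degree at most $e$ in the entries of $g$ is a linear form in $\bigoplus_{j\le e}g^{\otimes j}$. This last expression is an invertible representation of $GL_N$. By Corollary 3.3, we can decide whether a given rational polynomial vanishes on $\mathcal Z$.

*Approximating from below.* Let $\rho$ be a run with target $t$. Consider an embedding of $\rho$ into another such run, with gaps acting by $v\mapsto B_xvB'_x$. Record it as the block diagonal matrix with blocks $B_x$ and $(B'_x)^{\mathsf T}$. By merging, these matrices form a monoid $\Pi_\rho$. The value of the larger run is the image of its matrix under a polynomial map $\psi_\rho$.

Given a finite set of such embeddings, compute for each base $\rho$ the closure of the submonoid they generate. By elimination, compute the closure of its image under $\psi_\rho$. The union of these sets is a subvariety of $\mathcal Z$ defined over $\mathbb Q$.

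Some finite set of embeddings gives all of $\mathcal Z$. Indeed, the runs with target $t$ have a finite basis. For each $\rho$ in it, the chain condition gives a finitely generated dense submonoid of $\Pi_\rho$.

It remains to enumerate the finite sets of embeddings, and to stop when all equations of the resulting variety vanish on $\mathcal Z$. ∎

In particular, $\overline{h(L)}$ is computable for every morphism $h$ into $GL_N(\mathbb Q)$ and every reachability or coverability language $L$ of a VASS of any dimension.

A finite set $F\subseteq L$ is a *test set* for $L\subseteq\Sigma^*$ if any two morphisms from $\Sigma^*$ to a free monoid that agree on $F$ agree on $L$. Corollary 3.3 makes Guba's argument by Hilbert's basis theorem [10] effective for our languages.

**Theorem 7.2.** *A test set of a given BVASS language is computable.*

*Proof.* Every finitely generated free monoid embeds into $SL_2(\mathbb Z)$. It is therefore enough to consider pairs of morphisms into $SL_2$.

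For a finite set $F\subseteq L$, the pairs that agree on $F$ form a variety $\mathcal X_F$ defined over $\mathbb Q$. Compute its $\mathbb Q$-irreducible components. The function field of each component is computable, and its generic point is a pair $(g,h)$ of morphisms into $SL_2$ over that field. Apply Corollary 3.3 to the weights $\operatorname{diag}(g,h)$ and the subspace on which the two diagonal blocks are equal.

If the answer is positive for every component, then every point of $\mathcal X_F$ agrees on $L$, so $F$ is a test set. Otherwise we obtain a word $x\in L$ with $\mathcal X_{F\cup\{x\}}\subsetneq\mathcal X_F$, and we add it to $F$. Starting from $F=\emptyset$, the process stops by Hilbert's basis theorem. ∎

## 8 Conclusion

The attractor construction of [6] proves more than unreachability. With recurrent maps attached to its semilinear sets, it proves every linear identity satisfied by invertible weights at a target. This yields Zariski closures and test sets for BVASS languages.

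Two questions are left by this work. The first is complexity. Our algorithms are enumerative, and the closure problem inherits the Ackermannian lower bound of VASS reachability [8]. The second is whether branching systems with singular weights have similar invariants. For such weights, identities valid after much pumping need not hold before it, and the dimension argument of Lemma 4.1 fails.
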